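\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\widetilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sos}{\le_{\mathrm{s}}}
\newcommand{\up}{^{\uparrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Dimension-Free Stability for Robust PCA and the Worst Case of Principal Component Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $n\times n$ data matrix that is the sum of a $\mu$-incoherent matrix of rank $r$, gross errors at a constant fraction of random positions, and arbitrary noise of Frobenius norm at most $\delta$. Zhou, Li, Wright, Cand\`es and Ma proved that stable Principal Component Pursuit (PCP) estimates the first two components with error $O(n\delta)$, and asked whether the factor $n$ can be removed. We show that it can, but only by changing the convex program. Under the same hypotheses, a semidefinite program of polynomial size has error $O(\sqrt{\mu r}\,\delta)$. It has the optimal error $O(\delta)$ when $\mu r\le c\sqrt n$. For stable PCP itself we improve the bound to $O(\sqrt{\mu rn}\,\delta)$, and we construct noise for which every minimizer has error at least $n\delta/\mathrm{polylog}(n)$. Even at rank one, its error can exceed $\delta$ by a power of $n$.
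\end{abstract}

\section{Introduction}

High-dimensional data such as video frames or ratings often lie near a low-dimensional subspace, but they reach us damaged in two ways. Every entry is slightly wrong, and some entries are entirely wrong. This paper asks how accurately the low-rank structure can be recovered when only the total size of the first kind of damage is known.

\paragraph{Classical Principal Component Analysis}
If $M=L_0+Z_0$ and $L_0$ has rank $r$, the best rank-$r$ approximation of $M$ is within $2\|Z_0\|_F$ of $L_0$, whatever the dimension and whatever $Z_0$.\footnote{We write $\|A\|$, $\|A\|_F$ and $\|A\|_*$ for the operator, Frobenius and nuclear norms, and $\|A\|_1$, $\|A\|_\infty$ for the entrywise norms.} This is the guarantee one would like to keep when gross errors are present.

\paragraph{Principal Component Pursuit and Its Stable Version}
For $M=L_0+S_0$ with $S_0$ sparse, the program
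\begin{equation}\label{pcp}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\text{subject to}\quad L+S=M
\end{equation}
recovers both terms exactly under broad conditions \cite{CLMW,CSPW}. Throughout, $\lambda=1/\sqrt n$. For the model
\[
M=L_0+S_0+Z_0,\qquad \|Z_0\|_F\le\delta,
\]
with $\delta>0$, Zhou et al.\ \cite{Zhou} introduced stable PCP:
\begin{equation}\label{spcp}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\text{subject to}\quad \|M-L-S\|_F\le\delta .
\end{equation}

\paragraph{Main Assumptions}
We work under the hypotheses of \cite{CLMW,Zhou}. The matrix $L_0\in\R^{n\times n}$ has rank $r$ and compact singular value decomposition $U\Sigma V^*$, with
\begin{equation}\label{inc}
\max_i\|U^*e_i\|^2\le\frac{\mu r}{n},\qquad \max_i\|V^*e_i\|^2\le\frac{\mu r}{n},\qquad \|UV^*\|_\infty\le\frac{\sqrt{\mu r}}{n}.
\end{equation}
The matrix $S_0$ is the restriction of an arbitrary fixed matrix $\bar S$ to a uniformly random set $\Omega$ of $m$ positions. Finally,
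\begin{equation}\label{size}
\mu r\le\rho_r\,n(\log n)^{-2},\qquad m\le\rho_s n^2,
\end{equation}
where $\rho_r,\rho_s>0$ are sufficiently small numerical constants. The noise may depend on everything else. ``With high probability'' means with probability $1-O(n^{-9})$ over $\Omega$.

\begin{theorem}[\cite{Zhou}]\label{thm-old}
Under these assumptions, with high probability, for every $Z_0$ with $\|Z_0\|_F\le\delta$, the solution of \eqref{spcp} satisfies $\|\hat L-L_0\|_F+\|\hat S-S_0\|_F\le Cn\delta$.
\end{theorem}

The closing section of \cite{Zhou} raises the problem of removing the dependence on $n$ from this bound.

\subsection{Main Results of This Paper}

Our first result removes the factor $n$. The estimator is a semidefinite program of size $n^{O(1)}$, defined in Section~\ref{sec-outline}. Its inputs are $M$, $\delta$ and the number $\mu r$; any upper bound on $\mu r$ that obeys \eqref{size} may be used in its place.

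\begin{theorem}\label{thm-main}
Under the same assumptions, with high probability, for every $Z_0$ with $\|Z_0\|_F\le\delta$, the program is feasible and each of its outputs $(\check L,\check S)$ satisfies
\begin{equation}\label{main1}
\|\check L-L_0\|_F+\|\check S-S_0\|_F\le C\sqrt{\mu r}\,\delta .
\end{equation}
If moreover $\mu r\le c\sqrt n$, then
\begin{equation}\label{main2}
\|\check L-L_0\|_F\le3\delta,\qquad \|\check S-S_0\|_F\le5\delta .
\end{equation}
Here $C,c>0$ are numerical constants.
\end{theorem}

No condition is placed on the singular values of $L_0$, on the signs or sizes of the gross errors, or on the size of $\delta$. The bound \eqref{main2} is optimal up to the constants. Indeed, $L_0$ and $(1+2\delta/\|L_0\|_F)L_0$ can produce the same data, so no estimator guarantees an error below $\delta$.

The next two results show that a change of program is necessary, and determine the worst case of \eqref{spcp} up to logarithmic factors.

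\begin{theorem}\label{thm-upper}
Under the same assumptions, with high probability, for every $Z_0$ with $\|Z_0\|_F\le\delta$, every solution of \eqref{spcp} satisfies
\[
\|\hat L-L_0\|_F+\|\hat S-S_0\|_F\le C\sqrt{\mu rn}\,\delta .
\]
\end{theorem}

\begin{theorem}\label{thm-lower}
Fix $\rho_0>0$, let $m\ge\rho_0n^2$, and let $n$ be large. In each case below there are $L_0$, $\bar S$ and $\delta>0$ such that, with high probability, some $Z_0$ with $\|Z_0\|_F\le\delta$ makes \emph{every} solution of \eqref{spcp} obey the stated bound. The constant $c>0$ depends only on $\rho_0$.
\begin{enumerate}
\item[(a)] For any $r_0\in[n^{4/5},\,n/\log^2n]$, the matrix $L_0$ has rank $r\in[r_0/16,r_0]$, obeys \eqref{inc} with $\mu=C\log n$, and
\[
\|\hat L-L_0\|_F\ge c\,r^{3/2}n^{-1/2}\,\delta .
\]
\item[(b)] The matrix $L_0$ has rank one, obeys \eqref{inc} with $\mu=81$, and
\[
\|\hat L-L_0\|_F\ge c\,n^{1/10000}\,\delta .
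\]
\end{enumerate}
\end{theorem}

Take $r_0$ to be a small multiple of $n/\log^3n$, so that \eqref{size} holds. Theorems~\ref{thm-upper} and~\ref{thm-lower}(a) then show that the best factor that can replace $Cn$ in Theorem~\ref{thm-old} lies between
\[
c\,n(\log n)^{-9/2}\qquad\text{and}\qquad C\,n(\log n)^{-1}.
\]
Part (b) also rules out, for \eqref{spcp}, any bound of the form $C(\mu,r)\,\delta$.

\subsection{Relations to Existing Work}

The square-root version of PCP \cite{ZYW} needs no knowledge of $\delta$, but its bound is again $O(n\delta)$. The strongest bound we have found for arbitrary noise is the stable recovery theorem of Wong and Lee \cite{WL}, which also allows missing entries. With all entries observed, it states that \eqref{spcp} has error $O(\sqrt n\,\delta)$ for $L_0$ and $O(n\delta)$ for $S_0$. Theorem~\ref{thm-main} is stronger throughout the range \eqref{size}. Theorem~\ref{thm-upper} confirms their bound on $L_0$ when $\mu r$ is bounded. However, Theorem~\ref{thm-lower}(a) shows that this bound cannot hold in the whole range stated in \cite{WL}.

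Other guarantees use different hypotheses. Hsu, Kakade and Zhang \cite{HKZ} allow a deterministic support, but the fraction of gross errors must decrease with the rank. The bounds of Agarwal, Negahban and Wainwright \cite{ANW} contain a term that does not vanish with the noise. Chen, Fan, Ma and Yan \cite{CFMY} obtain near-optimal rates for independent sub-Gaussian noise, random signs and well-conditioned $L_0$. Their results and ours do not imply one another.

For matrix completion, which has no gross errors, Kelner et al.\ \cite{Kelner} replaced the dimensional factor of Cand\`es and Plan \cite{CP} by $r^{1.5+o(1)}$, using a different algorithm. Krahmer and St\"oger \cite{KS} showed that a dimensional factor is intrinsic to the geometry of nuclear norm minimization. They exhibit distant feasible points with a small objective value, and note that these are typically not minimizers. Theorem~\ref{thm-lower} concerns the minimizers themselves.

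We borrow several techniques. Turning a low-degree proof of identifiability into a semidefinite program \cite{Lasserre} is a standard method in robust statistics \cite{HL,KSS}; see \cite{dOrsi} for oblivious outliers. Our dual certificate adapts that of \cite{CLMW}, which rests on Gross's golfing scheme \cite{Gross}. The use of a spectral gap to control entrywise products follows \cite{BJ}. The first example in Section~\ref{sec-examples} uses a telescoping sum of projections, in the spirit of Enflo \cite{Enflo}. The second was suggested by the contrast between $\ell_2$ uncertainty for Hamming balls \cite{PS} and sign uncertainty \cite{CG}.

\section{Notation and Outline of Analysis}\label{sec-outline}

Let $J$ be the all-ones matrix and $\circ$ the entrywise product. Let $T=\{UA^*+BV^*:A,B\in\R^{n\times r}\}$, with orthogonal projection $\P_T$. For a set $\Gamma$ of positions, $\P_\Gamma$ and $\P_{\Gamma^\perp}$ keep the entries in $\Gamma$ and outside $\Gamma$, respectively. By \eqref{inc}, $\|\P_Te_ie_j^*\|_F^2\le2\mu r/n$, so
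\begin{equation}\label{flat}
\|R\|_\infty\le\sqrt{2\mu r/n}\,\|R\|_F\qquad(R\in T).
\end{equation}
Put $\rho=4\rho_s$, $\epsilon=\mu r/n$ and $\beta=C_0\sqrt n$, where $C_0$ is a large numerical constant. All the probability needed for the upper bounds is contained in the following lemma.

\begin{lemma}\label{lem-cert}
With high probability there is a set $\Omega'\supseteq\Omega$, with indicator matrix $G_0$, such that:
\begin{enumerate}
\item[(i)] $\|\P_{\Omega'}\P_T\|\le1/4$ and $\|G_0-\rho J\|\le\beta$.
\item[(ii)] For each $\ell\in[200\sqrt{\mu r}/n,\ 1/\sqrt n]$ there is a matrix $\Lambda_0$ with
\[
\P_T\Lambda_0=UV^*,\quad \|\P_{T^\perp}\Lambda_0\|\le\tfrac34,\quad \|\Lambda_0\|_\infty\le\ell,\quad \|\P_{\Omega'^\perp}\Lambda_0\|_\infty\le\tfrac34\ell,\quad \ip{\Lambda_0}{S_0}=\ell\|S_0\|_1 .
\]
\end{enumerate}
\end{lemma}

Our estimator searches for a decomposition of $M$ together with witnesses of these properties. Fix $\ell=200\sqrt{\mu r}/n$. The unknowns are $n\times n$ matrices $X,Y,S,A,G,\Lambda$ and symmetric $n\times n$ matrices $P,Q$. Write $L=XY^*$, $\bar P=I-P$ and $\bar Q=I-Q$. Define operators on matrices by $\mathcal T(H)=H-\bar PH\bar Q$ and $\mathcal G(H)=G\circ H$. The constraints are
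\begin{subequations}\label{sys}
\begin{gather}
\|M-L-S\|_F^2\le\delta^2,\qquad G\circ G=G,\qquad G\circ S=S;\label{sa}\\
P^2=P,\qquad Q^2=Q,\qquad PL=L=LQ,\qquad P_{ii}\le\epsilon,\qquad Q_{ii}\le\epsilon;\label{sb}\\
\mathcal T\mathcal G\mathcal T\preceq\tfrac1{16}\mathcal I,\qquad
\begin{pmatrix}\beta I&\rho J-G\\ \rho J-G^*&\beta I\end{pmatrix}\succeq0;\label{sc}\\
-\ell\le\Lambda_{ij}\le\ell,\qquad -A_{ij}\le S_{ij}\le A_{ij},\qquad
\begin{pmatrix}I-\bar P/4&-\Lambda\\ -\Lambda^*&I-\bar Q/4\end{pmatrix}\succeq0;\label{sd}\\
\ip{\Lambda}{L+S}=\tfrac12\big(\|X\|_F^2+\|Y\|_F^2\big)+\ell\textstyle\sum_{ij}A_{ij}.\label{se}
\end{gather}
\end{subequations}
Replace each scalar or matrix inequality $F\succeq0$ by $F=BB^*$, with a new square matrix $B$ of unknowns. This gives $n^{O(1)}$ polynomial equations of bounded degree.

\emph{The program.} Let $d_0$ be a sufficiently large even numerical constant. Find a linear functional $\E$ on the polynomials of degree at most $d_0$ such that
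\[
\E1=1,\qquad \E p^2\ge0,\qquad \E(pg)=0
\]
for all polynomials $p$ and all equations $g=0$, whenever the degrees permit. Output $\check L=\E L$ and $\check S=\E S$. This is a semidefinite feasibility problem of size $n^{O(1)}$.

For polynomials $p,p'$, write $p\sos p'$ if $p'-p$ is a sum of squares plus a polynomial combination of the equations, with all degrees bounded by a numerical constant. For $d_0$ large enough, each such relation below implies $\E p\le\E p'$.

\begin{prop}\label{prop}
Suppose that the conclusions of Lemma~\ref{lem-cert} hold and $\|Z_0\|_F\le\delta$. Then \eqref{sys} has a solution, and
\[
\|L+S-L_0-S_0\|_F^2\sos4\delta^2,\qquad \|L-L_0\|_F^2\sos C\mu r\,\delta^2 .
\]
If $\rho+4\beta\epsilon\le1/16$, then also $\|L-L_0\|_F^2\sos8\delta^2$.
\end{prop}

Theorem~\ref{thm-main} follows. Evaluation at a solution of \eqref{sys} is a feasible functional. Since $(\E p)^2\le\E p^2$, every output satisfies
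\[
\|\check L-L_0\|_F^2\le\E\|L-L_0\|_F^2,\qquad \|\check S-S_0\|_F\le\|\check L-L_0\|_F+2\delta .
\]
Finally, $\rho+4\beta\epsilon\le1/16$ holds when $\rho_s\le1/128$ and $\mu r\le\sqrt n/(128C_0)$.

Section~\ref{sec-lemmas} proves Lemma~\ref{lem-cert} and a second lemma used for the lower bounds. Section~\ref{sec-proof} proves Proposition~\ref{prop} and Theorem~\ref{thm-upper}. Section~\ref{sec-examples} proves Theorem~\ref{thm-lower}, and Section~\ref{sec-disc} describes what remains open.

\section{Two Lemmas}\label{sec-lemmas}

We use the following results of \cite{CLMW}. Each holds with probability $1-O(n^{-10})$ under \eqref{inc} and \eqref{size}. Let $E$ have independent entries equal to $1$ and $-1$ with probability $\rho/2$ each, and to $0$ otherwise. Let $\Omega'$ be its support.
\begin{enumerate}
\item[(F1)] (Corollary 2.7.) $\|\P_{\Omega'}\P_T\|\le1/4$.
\item[(F2)] (Lemma 2.9.) There is $W^S\in T^\perp$ with $\P_{\Omega'}W^S=\lambda E$, $\|W^S\|\le1/4$ and $\|\P_{\Omega'^\perp}W^S\|_\infty\le\lambda/4$.
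\item[(F3)] (Lemmas 3.1 and 3.2.) Let $D\in T$ be fixed, and let $\Gamma$ contain each position independently with probability $q\ge C\mu r\log n/n$. Then
\[
\|D-q^{-1}\P_T\P_\Gamma D\|_\infty\le\tfrac12\|D\|_\infty,\qquad
\|D-q^{-1}\P_\Gamma D\|\le C\sqrt{q^{-1}n\log n}\,\|D\|_\infty .
\]
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem-cert}]
Consider the positions where $E_{ij}=\operatorname{sgn}\bar S_{ij}$, with $\operatorname{sgn}0=1$. They form a Bernoulli set of density $2\rho_s$, which has at least $m$ elements with high probability. A uniform $m$-subset of this set is uniformly distributed. We may therefore couple $\Omega$ and $E$ so that, with high probability, $\Omega\subseteq\Omega'$ and $\ip{E}{S_0}=\|S_0\|_1$. Part (i) follows from (F1) and the standard $O(\sqrt n)$ bound on the norm of a matrix with independent, centered, bounded entries \cite[Theorem 4.4.5]{Vershynin}.

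For (ii) we use golfing with unequal batches. Put $a=\sqrt{\mu r}/n$, $j_0=\lceil3\log_2n\rceil$ and $q_j=(j^{-2}+j_0^{-1})/8$ for $1\le j\le j_0$. By \eqref{size}, each $q_j$ is large enough for (F3). Since $\sum_jq_j<1/3\le1-\rho$, we can realize independent Bernoulli sets $\Gamma_j$ of densities $q_j$ inside the complement of $\Omega'$. Define
\[
D_0=UV^*,\qquad D_j=D_{j-1}-q_j^{-1}\P_T\P_{\Gamma_j}D_{j-1},\qquad
\Xi'=\sum_{j=1}^{j_0}q_j^{-1}\P_{\Gamma_j}D_{j-1}.
\]
Then $\P_T\Xi'=UV^*-D_{j_0}$. By (F3) and a union bound, with high probability $\|D_j\|_\infty\le2^{-j}a$ for all $j$, and
\[
\|\Xi'\|_\infty\le\sum_j8j^22^{1-j}a\le96a,\qquad
\|\P_{T^\perp}\Xi'\|\le\sum_j\|(q_j^{-1}\P_{\Gamma_j}-\mathcal I)D_{j-1}\|\le Ca\sqrt{n\log n}\le\tfrac14 .
\]
By (F1), $\P_T\P_{\Omega'^\perp}\P_T\succeq\frac{15}{16}\mathcal I$ on $T$. Hence $\Xi''=\P_{\Omega'^\perp}(\P_T\P_{\Omega'^\perp}\P_T)^{-1}D_{j_0}$ has $\|\Xi''\|_F\le2n^{-2}a$. The sum $\Xi=\Xi'+\Xi''$ vanishes on $\Omega'$ and satisfies
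\[
\P_T\Xi=UV^*,\qquad \|\Xi\|_\infty\le100a\le\ell/2,\qquad \|\P_{T^\perp}\Xi\|\le1/2 .
\]
Take $\Lambda_0=\Xi+(\ell/\lambda)W^S$. It equals $\ell E$ on $\Omega'$, and the remaining claims follow from (F2).
\end{proof}

The second lemma transfers instability from \eqref{pcp} to \eqref{spcp}. Let $\nu(M)$ be the optimal value of \eqref{pcp}. By duality,
\[
\nu(M)=\max\{\ip{\Lambda}{M}:\ \|\Lambda\|\le1,\ \|\Lambda\|_\infty\le\lambda\}.
\]
Let $B_1$ be the upper left square block of side $\lfloor n/4\rfloor$.

\begin{lemma}\label{lem-red}
Let $L_0$ and $w$ be supported on $B_1$, with $\|w\|_F\le1$. Let $m\ge\rho_0n^2$ and $\delta=33^2/\rho_0$. There is a matrix $\bar S$ without zero entries such that the following holds with high probability. For some $Z_0$ with $\|Z_0\|_F\le\delta$, program \eqref{spcp} with data $L_0+S_0+Z_0$ has the same solutions as program \eqref{pcp} with data $M'=L_0+w$.
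\end{lemma}

\begin{proof}
Let $\Lambda_1$ attain the dual maximum for $M'$. Restriction to $B_1$ increases neither norm, so we may assume that $\Lambda_1$ is supported on $B_1$. Let $B_2$ be a square block, sharing no row or column with $B_1$, whose side is the power of two in $(3n/8,3n/4]$. Let $F$ be a $\pm1$ Hadamard matrix placed on $B_2$. Then $\Lambda=\Lambda_1+\lambda F$ also attains the dual maximum for $M'$, and $0<\|\Lambda\|_F\le\sqrt n$.

Put $\theta=32n/m$. Let $\bar S$ equal $\theta F$ on $B_2$ and $\theta$ elsewhere. Since $|B_2|-|B_1|\ge5n^2/64$, Hoeffding's inequality for sampling without replacement gives, with high probability,
\[
\ip{\Lambda}{S_0}\ge\theta\lambda\big(|\Omega\cap B_2|-|\Omega\cap B_1|\big)\ge\theta\lambda m/16=2\sqrt n .
\]
So $\Delta=S_0-w$ satisfies $\ip{\Lambda}{\Delta}\ge\|\Lambda\|_F$ and $\|\Delta\|_F^2\le(32n/\sqrt m+1)^2\le\delta$. Set $\tau=\delta/\|\Lambda\|_F$ and $Z_0=\tau\Lambda-\Delta$. Then
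\[
\|Z_0\|_F^2\le\delta^2-2\delta+\|\Delta\|_F^2\le\delta^2,\qquad M=L_0+S_0+Z_0=M'+\tau\Lambda .
\]
Every pair feasible for \eqref{spcp} satisfies
\[
\|L\|_*+\lambda\|S\|_1\ge\ip{\Lambda}{L+S}=\nu(M')+\delta\|\Lambda\|_F-\ip{\Lambda}{M-L-S}\ge\nu(M').
\]
Equality forces $M-L-S=\tau\Lambda$, that is, $L+S=M'$. Conversely, every solution of \eqref{pcp} for $M'$ is feasible for \eqref{spcp} and has value $\nu(M')$.
\end{proof}

The proof uses $\Omega$ only through its size and the two intersection counts. It therefore also covers independently corrupted entries, the model of \cite{WL}.

\section{Proofs of Proposition \ref{prop} and Theorem \ref{thm-upper}}\label{sec-proof}

\subsection{Proof of Proposition \ref{prop}}

Take $G_0$ and $\Lambda_0$ from Lemma~\ref{lem-cert}, with $\ell=200\sqrt{\mu r}/n$. Let $X_0=U\Sigma^{1/2}$ and $Y_0=V\Sigma^{1/2}$, padded with zero columns. Let $P_0=UU^*$, $Q_0=VV^*$ and $(A_0)_{ij}=|(S_0)_{ij}|$. Together with $S_0$, these solve \eqref{sys}. Only the matrix inequality in \eqref{sd} needs a check. Its quadratic form at $(x,y)$ is
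\[
\|U^*x-V^*y\|^2+\tfrac34\big(\|\bar P_0x\|^2+\|\bar Q_0y\|^2\big)-2x^*(\P_{T^\perp}\Lambda_0)y\ \ge\ 0 .
\]

We now compare the unknowns with this fixed solution. Equalities are understood modulo the equations, and we use the following rules.
\begin{itemize}
\item Sums and products of two polynomials that are nonnegative for $\sos$ are again nonnegative for $\sos$.
\item The Cauchy--Schwarz inequality and $2ab\le ta^2+b^2/t$ (for a number $t>0$) hold for $\sos$.
\item A constraint $F\succeq0$ gives $0\sos v^*Fv$ for any vector $v$ of polynomials of bounded degree.
\item We have $0\sos G_{ij}\sos1$ and $\|v\|^2=\|Pv\|^2+\|\bar Pv\|^2$, and likewise for $Q$.
\end{itemize}
These rules also apply to the fixed solution. Hence each argument below remains valid when the fixed solution and the unknowns exchange roles.

Put
\[
H=L-L_0,\qquad Z=L+S-L_0-S_0,\qquad K=\bar PL_0\bar Q,\qquad K_0=\bar P_0L\bar Q_0 .
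\]
By \eqref{sa}, $\|Z\|_F^2\sos2\|M-L-S\|_F^2+2\|Z_0\|_F^2\sos4\delta^2$.

{\bf a. Reduce to $K$ and $K_0$.} Write $g=G_{ij}$ and $g_0=(G_0)_{ij}$. Then $1\sos(1-g)(1-g_0)+g+g_0$. Also $(1-g)(1-g_0)H_{ij}^2=(1-g)(1-g_0)Z_{ij}^2$ by \eqref{sa}. Therefore
\[
\|H\|_F^2\sos4\delta^2+\|G\circ H\|_F^2+\|G_0\circ H\|_F^2 .
\]
By \eqref{sb}, $H=\mathcal T(H)-K$. By \eqref{sc}, $\|G\circ\mathcal T(H)\|_F^2\sos\|H\|_F^2/16$. Thus $\|G\circ H\|_F^2\sos\|H\|_F^2/8+2\|G\circ K\|_F^2$. Adding the symmetric bound gives
\begin{equation}\label{stepa}
\tfrac34\|H\|_F^2\sos4\delta^2+2\|G\circ K\|_F^2+2\|G_0\circ K_0\|_F^2 .
\end{equation}

{\bf b. Bound $K$ and $K_0$ by the certificates.} Let
\[
u=\|\bar PX_0\|_F^2+\|\bar QY_0\|_F^2,\qquad u_0=\|\bar P_0X\|_F^2+\|\bar Q_0Y\|_F^2 .
\]
Apply the matrix inequality in \eqref{sd} to the columns of $\binom{X_0}{Y_0}$ and sum. This gives
\[
\ip{\Lambda}{L_0}\sos\tfrac12\big(\|X_0\|_F^2+\|Y_0\|_F^2\big)-u/8 .
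\]
Entry by entry, $2(\ell A_0-\Lambda S_0)=(\ell-\Lambda)(A_0+S_0)+(\ell+\Lambda)(A_0-S_0)$, so $\ip{\Lambda}{S_0}\sos\ell\sum_{ij}(A_0)_{ij}$. With \eqref{se} for the fixed solution, we get $u/8\sos\ip{\Lambda_0-\Lambda}{L_0+S_0}$. Symmetrically, $u_0/8\sos\ip{\Lambda-\Lambda_0}{L+S}$. Since $\|\Lambda-\Lambda_0\|_F^2\sos4\ell^2n^2$, adding the two yields
\[
\frac{u+u_0}8\sos\ip{\Lambda-\Lambda_0}{Z}\sos\frac{\delta}{2\ell n}\|\Lambda-\Lambda_0\|_F^2+\frac{\ell n}{2\delta}\|Z\|_F^2\sos4\ell n\delta .
\]
As $K=(\bar PX_0)(\bar QY_0)^*$, we have $\|K\|_F^2\sos\|\bar PX_0\|_F^2\|\bar QY_0\|_F^2\sos u^2/4$. Likewise $\|K_0\|_F^2\sos u_0^2/4$. Both $u$ and $u_0$ are sums of squares, so
\[
\|K\|_F^2+\|K_0\|_F^2\sos\tfrac14(u+u_0)^2\sos256\,\ell^2n^2\delta^2 .
\]
Since $\ell n=200\sqrt{\mu r}$, inserting this in \eqref{stepa} proves $\|H\|_F^2\sos C\mu r\,\delta^2$.

{\bf c. Bound $K$ and $K_0$ by the spectral gap.} By \eqref{sb}, $K$ factors in two ways:
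\[
K=-(\bar PH)(Q_0\bar Q)=-(\bar PP_0)(H\bar Q).
\]
Let $a_i,c_i$ be the $i$th rows of $\bar PH$ and $\bar PP_0$. Let $b_j,d_j$ be the $j$th columns of $Q_0\bar Q$ and $H\bar Q$. Then $K_{ij}^2=\ip{a_i\otimes c_i}{b_j\otimes d_j}$. Moreover,
\[
\|c_i\|^2=\|P_0e_i-P_0Pe_i\|^2\sos2(P_0)_{ii}+2P_{ii}\sos4\epsilon ,
\]
and similarly $\|b_j\|^2\sos4\epsilon$. Each of $\sum_i\|a_i\|^2$, $\sum_j\|d_j\|^2$ and $\|K\|_F^2$ is $\sos\|H\|_F^2$. Apply the second inequality in \eqref{sc} to each coordinate of the tensor products and sum:
\[
\sum_{ij}(G_{ij}-\rho)K_{ij}^2\sos\frac\beta2\Big(\sum_i\|a_i\|^2\|c_i\|^2+\sum_j\|b_j\|^2\|d_j\|^2\Big)\sos4\beta\epsilon\|H\|_F^2 .
\]
Thus $\|G\circ K\|_F^2\sos(\rho+4\beta\epsilon)\|H\|_F^2$, and the same holds for $\|G_0\circ K_0\|_F^2$. If $\rho+4\beta\epsilon\le1/16$, then \eqref{stepa} gives $\frac12\|H\|_F^2\sos4\delta^2$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm-upper}}

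Use Lemma~\ref{lem-cert} with $\ell=\lambda$. Put $H_L=\hat L-L_0$, $H_S=\hat S-S_0$ and $Z=H_L+H_S$, so that $\|Z\|_F\le2\delta$. The properties of $\Lambda_0$ give
\begin{align*}
\|\hat L\|_*&\ge\|L_0\|_*+\ip{\Lambda_0}{H_L}+\tfrac14\|\P_{T^\perp}H_L\|_*,\\
\lambda\|\hat S\|_1&\ge\lambda\|S_0\|_1+\ip{\Lambda_0}{H_S}+\tfrac14\lambda\|\P_{\Omega'^\perp}H_S\|_1 .
\end{align*}
The pair $(L_0,S_0)$ is feasible and $\|\Lambda_0\|_F\le\sqrt n$. Hence
\[
\|\P_{T^\perp}H_L\|_*+\lambda\|\P_{\Omega'^\perp}H_S\|_1\le8\sqrt n\,\delta .
\]
Let $R=\P_TH_L$. We pair the $\ell_1$ term with $\|R\|_\infty$, which \eqref{flat} controls:
\begin{align*}
\tfrac{15}{16}\|R\|_F^2\le\|\P_{\Omega'^\perp}R\|_F^2&=\ip{\P_{\Omega'^\perp}R}{Z-\P_{T^\perp}H_L-H_S}\\
&\le\|R\|_F\Big(2\delta+\|\P_{T^\perp}H_L\|_*+\sqrt{2\mu r}\,\lambda\|\P_{\Omega'^\perp}H_S\|_1\Big).
\end{align*}
So $\|R\|_F\le C\sqrt{\mu rn}\,\delta$. The same bound follows for $H_L=R+\P_{T^\perp}H_L$ and for $H_S=Z-H_L$. \hfill$\square$

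\section{Worst-Case Examples}\label{sec-examples}

By Lemma~\ref{lem-red} and scaling, Theorem~\ref{thm-lower} reduces to the following task. We must find $L_0$ and $w$, supported on $B_1$, such that every solution $(L,S)$ of \eqref{pcp} with data $L_0+w$ has $\|L-L_0\|_F/\|w\|_F$ at least of the claimed order. Below, $o(1)$ refers to $n\to\infty$.

\subsection{Large Rank: Proof of Theorem \ref{thm-lower}(a)}

We build an element of $T$ that is the difference of a very small dense matrix and a sparse matrix of norm about one. We then show that PCP must put mass about one in the sparse component.

Let $b$ be the power of two with $r_0/16<b^3\le r_0/2$. Put
\[
r=1+b+b^2+b^3,\qquad N=r+b^3,\qquad k=\lfloor n/(4N)\rfloor,\qquad \omega=\lambda k .
\]
Then $k$ has order $n/r$ and $\omega$ has order $\sqrt n/r$. The range of $r_0$ gives $\omega b\to0$ and $\omega b^{3/2}\to\infty$.

{\bf a. A telescoping identity.} Index the coordinates of $\R^r$ by the nodes of the complete $b$-ary tree of depth three. Write $o$ for the root, $|v|$ for the depth of $v$, and $p(v)$ for its parent. Put
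\[
g_o=e_o,\qquad g_v=e_v-\frac1b\sum_{u:\,p(u)=p(v)}e_u\quad(v\ne o).
\]
The vectors $g_v$ of the children of any node sum to zero. The matrices $\Pi_h=\sum_{|v|=h}g_vg_v^*$ are mutually orthogonal projections. Their ranks are $1$ for $h=0$ and $b^h-b^{h-1}$ for $h\ge1$. Define $x_o=y_o=\sqrt2\,g_o$ and $c_o=1$. For $v\ne o$, define
\[
x_v=\frac{2g_v-g_{p(v)}}{\sqrt3},\qquad y_v=\frac{2g_v+g_{p(v)}}{\sqrt3},\qquad c_v=\frac{6\cdot4^{|v|-1}}{b^{|v|}} .
\]
For $h\ge1$ we have $\sum_{|v|=h}x_vy_v^*=(4\Pi_h-b\Pi_{h-1})/3$. Therefore
\begin{equation}\label{tele}
\sum_vc_v\,x_vy_v^*=128\,b^{-3}\,\Pi_3,\qquad \sum_vc_v=1+6+24+96=127 .
\end{equation}

Add $b^3$ new indices $i$. Let $O$ be an orthogonal matrix with entries $\pm b^{-3/2}$, with rows indexed by the new indices and columns by the leaves. Put
\[
x_i=\frac1{4\omega}\sum_{|v|=3}O_{iv}\,g_v,\qquad y_i=0 .
\]
Let $\Phi$ and $\Psi$ be the $N\times r$ matrices whose rows are all the $x$'s and all the $y$'s. Let $C_1$ be the $N\times N$ diagonal matrix with entries $c_v$ at the nodes and $0$ at the new indices. Let $W$ be the $N\times N$ matrix equal to $256\sqrt3\,\omega b^{-3}O$ on the block (new indices)$\times$(leaves), and to zero elsewhere. Since
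\[
\sum_{i,v}O_{iv}\,x_iy_v^*=\frac1{4\omega}\sum_{|v|=3}g_vy_v^*=\frac{\Pi_3}{2\sqrt3\,\omega},
\]
identity \eqref{tele} gives
\begin{equation}\label{same}
\Phi^*W\Psi=\Phi^*C_1\Psi=128\,b^{-3}\Pi_3,\qquad \|W\|_F=256\sqrt3\,\omega b^{-3/2}\le C\sqrt n\,r^{-3/2}.
\end{equation}

{\bf b. The matrix $\Phi\Psi^*$.} Its $(o,o)$ entry is $2$. For large $n$, all its other entries have modulus at most $1$, as the following cases show.
\begin{itemize}
\item The other entries in the row and column of $o$ have modulus at most $\sqrt{2/3}$.
\item For $v\ne o$, $\ip{x_v}{y_v}$ equals $1-1/b$ or $1-4/(3b)$.
\item Distinct nodes of equal depth give modulus at most $(1+4/b)/3$.
\item Non-root nodes of different depths give modulus at most $2/3$.
\item A new index and a node give modulus at most $1/(\sqrt3\,\omega b^{3/2})=o(1)$.
\end{itemize}
Over the nodes,
\[
\sum_vx_vx_v^*=\sum_vy_vy_v^*=2\Pi_0+\tfrac13\sum_{h=1}^3(4\Pi_h+b\Pi_{h-1}).
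\]
So the node block of $\Phi\Psi^*$ has norm at most $(b+6)/3$. The block in the new rows has norm at most $1/(2\sqrt3\,\omega)$. Hence $\omega\|\Phi\Psi^*\|\le1/2$ for large $n$. The same display shows that $\Phi$ and $\Psi$ both have rank $b^3$, so $\ker\Phi^*$ and $\ker\Psi^*$ have dimension $r$.

{\bf c. The low-rank matrix.} Choose orthonormal bases $U_1,V_1\in\R^{N\times r}$ of these two kernels, and rotate one of them uniformly at random. Each entry of $U_1V_1^*$ is then sub-Gaussian with variance proxy $C/r$. By a union bound, some choice has $\|U_1V_1^*\|_\infty\le C\sqrt{\log n/r}$.

Let $\mathcal E$ be the $n\times N$ isometry whose $j$th column equals $k^{-1/2}$ on the $j$th group of $k$ consecutive coordinates. For an $N\times N$ matrix $B$, put $B\up=\mathcal EB\mathcal E^*$. This map preserves inner products and nonzero singular values. It divides $\|\cdot\|_\infty$ by $k$ and multiplies $\|\cdot\|_1$ by $k$, and its values are supported on $B_1$. Set
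\[
U=\mathcal EU_1,\qquad V=\mathcal EV_1,\qquad L_0=\sigma UV^*,\qquad w=W\up,
\]
where $\sigma$ is chosen below. The rows of $U$ and $V$ have squared norm at most $1/k$, and $\|UV^*\|_\infty\le C\sqrt{r\log n}/n$. So \eqref{inc} holds with $\mu=C\log n$, and $\eta:=\|UV^*\|_\infty/\lambda=o(1)$. By construction $(\Phi\Psi^*)\up\in T^\perp$, and by \eqref{same}, $(W-C_1)\up\in T$.

{\bf d. Every solution is far from $L_0$.} For fixed $H\in T$, the formula for the directional derivative of the nuclear norm gives
\[
\|\sigma UV^*+H\|_*-\sigma r\to\ip{UV^*}{H}\qquad(\sigma\to\infty).
\]
Apply this to the feasible pair $(L_0+(W-C_1)\up,\ C_1\up)$. We have $\lambda\|C_1\up\|_1=127\omega$ and $|\ip{UV^*}{C_1\up}|\le127\eta\omega$. So for $\sigma$ large enough,
\begin{equation}\label{primal}
\nu(L_0+w)\le\sigma r+\ip{UV^*}{w}+(127+o(1))\,\omega .
\end{equation}

Now let $\Lambda=UV^*+(1-\eta)\,\omega(\Phi\Psi^*)\up$. By part b, $\|\Lambda\|\le1$. Its entries have modulus at most $\lambda$, except on the $k\times k$ block of the root, where they have modulus at most $2\lambda$. By \eqref{same}, $\ip{\Phi\Psi^*}{W}=\operatorname{tr}(\Phi^*W\Psi)=128(1-1/b)$. Hence
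\begin{equation}\label{dual}
\ip{\Lambda}{L_0+w}=\sigma r+\ip{UV^*}{w}+(128-o(1))\,\omega .
\end{equation}
Let $(L,S)$ be any solution of \eqref{pcp}, and let $S_o$ be the root block of $S$. Then
\[
\ip{\Lambda}{L_0+w}\le\|L\|_*+\lambda\|S\|_1+\lambda\|S_o\|_1\le\nu(L_0+w)+\omega\|S\|_F .
\]
Comparing \eqref{primal} and \eqref{dual} gives $\|S\|_F\ge1-o(1)$. Since $L-L_0=w-S$ and $\|w\|_F\le C\sqrt n\,r^{-3/2}=o(1)$, we conclude that
\[
\|L-L_0\|_F\ge c\,r^{3/2}n^{-1/2}\|w\|_F. \tag*{$\square$}
\]

\subsection{Rank One: Proof of Theorem \ref{thm-lower}(b)}

Let $d$ be the largest integer with $64^d\le n/8$, so that $8^{-d}/23\le\lambda\le8^{-d}$. Consider the $64\times64$ matrices
\[
E_0=I-\tfrac1{63}(J-I),\qquad E_1=\tfrac8{63}(J-I),\qquad E_0+E_1=I+\tfrac19(J-I).
\]
Put $f=(E_0+E_1)^{\otimes d}$ and $\varphi=\|f\|_F^2$. We show that $f$ is close in Frobenius norm both to a sparse matrix and to a low-rank matrix, and that PCP applied to their small difference must return large components.

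{\bf a. Two approximations of $f$.} At Hamming distance $j$, the entries of $f$ equal $9^{-j}$, and there are $64^d\binom dj63^j$ of them. The eigenvalues of $f$ are $8^d9^{-j}$, with multiplicities $\binom dj63^j$. In both descriptions, level $j$ carries the fraction $\Pr\{\mathrm{Bin}(d,7/16)=j\}$ of $\varphi$.

Let $A$ keep the entries with $j\le0.46d$, and let $R$ keep the eigenvalues with $j\le0.46d$. Put $t=9^{-0.46d}$. Hoeffding's inequality gives
\[
\|f-A\|_F^2=\|f-R\|_F^2\le e^{-d/1000}\varphi .
\]
The retained entries are at least $t$ and the retained eigenvalues are at least $8^dt$, so
\[
\|A\|_1\le\varphi/t,\qquad \|R\|_*\le8^{-d}\varphi/t .
\]
Set $w=R-A$. Then $\|w\|_F\le2e^{-d/2000}\sqrt\varphi$.

{\bf b. A splitting of $f$.} Expand $f=\sum_{\alpha\in\{0,1\}^d}E_{\alpha_1}\otimes\dots\otimes E_{\alpha_d}$. Let $f'$ collect the terms with $|\alpha|>d/2$, and let $f''=f-f'$. Put $y=31/4$.

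At every position, $|(E_0)_{ij}|+y|(E_1)_{ij}|=1$. Weighting each term of $f'$ by $y^{|\alpha|-d/2}\ge1$ gives
\[
\|f'\|_\infty\le y^{-d/2}.
\]
The matrices $E_0,E_1$ have eigenvalues $(0,8)$ on the constant vectors and $(64/63,-8/63)$ on their orthogonal complement. In both cases, the first modulus plus $1/y$ times the second equals $32/31=8/y$. Weighting each term of $f''$ by $y^{d/2-|\alpha|}\ge1$ gives
\[
\|f''\|\le y^{d/2}(8/y)^d=8^dy^{-d/2}.
\]
Finally, $0.46\log9<1.011<1.023<\frac12\log y$, so $y^{-d/2}/t=o(1)$.

{\bf c. Every solution is far from $L_0$.} Place $w$ in the upper left corner of $B_1$. Let $L_0$ be any positive constant on a square block of side $\lfloor n/8\rfloor$ inside $B_1$ that shares no row or column with $w$, and zero elsewhere. For large $n$, it obeys \eqref{inc} with $r=1$ and $\mu=81$.

Let $(L,S)$ solve \eqref{pcp} with data $L_0+w$, and let $(L_1,S_1)$ be its restriction to the block of $w$. Each of the two norms in the objective is at least the sum of its values on the two diagonal blocks. Comparing with the decomposition $w=R-A$ on the first block therefore gives
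\[
\|L_1\|_*+\lambda\|S_1\|_1\le\|R\|_*+\lambda\|A\|_1\le2\cdot8^{-d}\varphi/t .
\]
The matrix $D=R-L_1=A+S_1$ thus satisfies $\|D\|_*\le3\cdot8^{-d}\varphi/t$ and $\|D\|_1\le47\varphi/t$. By part b,
\[
|\ip fD|\le\|f'\|_\infty\|D\|_1+\|f''\|\,\|D\|_*\le50\,\varphi\,y^{-d/2}/t=o(\varphi).
\]
Since $\ip fR=(1-o(1))\varphi$, we get $\ip f{L_1}=(1-o(1))\varphi$. Hence
\[
\|L-L_0\|_F\ge\|L_1\|_F\ge\tfrac12\sqrt\varphi\ge\tfrac14e^{d/2000}\|w\|_F\ge c\,n^{1/10000}\|w\|_F ,
\]
where the last step uses $n<512\cdot64^d$ and $2000\log64<10^4$. \hfill$\square$

\section{Discussion}\label{sec-disc}

The ideal statement would be an error of $C\delta$, attained by a convex program of polynomial size, throughout the range \eqref{size}. We have shown that it fails for stable PCP, even at rank one, and that it holds for another program when $\mu r\le c\sqrt n$. For larger $\mu r$ we prove only $C\sqrt{\mu r}\,\delta$, and we do not know whether this factor is needed.

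The proof of \eqref{main2} never uses \eqref{sd} or \eqref{se}. With those constraints deleted, \eqref{main2} holds without the third condition in \eqref{inc}. Going well beyond $\mu r\approx\sqrt n$ should require that condition, in view of the planted clique reduction in \cite{Chen}.

For stable PCP, a power of $\log n$ separates our upper and lower bounds over the whole range. At rank one the worst-case exponent lies between $10^{-4}$ and $1/2$, and we made no attempt to optimize the lower value. Our examples use adversarial noise and gross errors of small magnitude. They do not conflict with the good behavior under independent noise observed in \cite{Zhou} and analyzed in \cite{CFMY}. Finally, our semidefinite program is far too large for practical use, and a fast algorithm with the guarantees of Theorem~\ref{thm-main} would be valuable.

\end{document}
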